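\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{geometry}

\newcommand{\framegrid}[2]{%
  \draw (0,0) grid (#1,#1);
  \foreach \x in {0,...,#1}{\foreach \y in {0,...,#1}{
    \pgfmathtruncatemacro{\col}{mod(\x+\y+#2,2)}
    \ifnum\col=0\relax \draw[fill=black] (\x,\y) circle (.17);
    \else \draw[fill=white] (\x,\y) circle (.17);\fi}}}
\newcommand{\frameleg}[2]{\draw (#1)--(#2); \draw[fill=black] (#2) circle (.17);}

\title{A short proof of the obstruction theorem for hyperbolicity in Helly graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The hyperbolicity of a graph measures how badly its quadruples of vertices can violate the four-point condition of tree metrics. A graph is Helly if pairwise intersecting disks always share a vertex. Dragan and Guarnera proved that the exact hyperbolicity of a Helly graph is determined by three families of isometric subgraphs of the King-grid. We give a short, self-contained proof. After doubling all distances, four vertices are modeled by a rectangular grid with a path attached to each corner, and one color class of this bipartite graph embeds isometrically into the Helly graph. The three obstructions correspond to the three ways in which the corners of a square subgrid can be colored. The sharp bound on hyperbolicity in terms of interval thinness and the characterization by graph powers follow in a few lines.
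\end{abstract}

\section{Introduction}

Gromov's hyperbolicity \cite{Gromov} quantifies the deviation of a graph metric from a tree metric, and it controls the error of fast approximation algorithms for parameters such as the radius and the diameter \cite{CDEHV}. One would therefore like to know which substructures force it to be large. Helly graphs are a natural setting for this question, because every graph embeds isometrically into a Helly graph of the same hyperbolicity, its injective hull \cite{GDL,Lang}. For Helly graphs, Dragan and Guarnera gave a complete answer in terms of three families $H_1^k$, $H_2^k$, $H_3^k$ of isometric subgraphs of the King-grid (see Fig.~\ref{fig:frames} and Section~\ref{sec:prelim}).

\begin{theorem}[\cite{DG}]\label{thm:main}
For every Helly graph $G$ and every integer $k\ge 0$:
\begin{itemize}
\item[(i)] $hb(G)\le k$ if and only if $H_2^k$ is not an isometric subgraph of $G$;
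\item[(ii)] $hb(G)\le k+\frac12$ if and only if neither $H_1^{k+1}$ nor $H_3^k$ is an isometric subgraph of $G$.
\end{itemize}
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.42]
\begin{scope}[shift={(0,1)}]
  \framegrid{4}{0}
\end{scope}
\begin{scope}[shift={(8,.5)}]
  \frameleg{0,0}{-1,0}\frameleg{5,5}{6,5}
  \framegrid{5}{1}
\end{scope}
\begin{scope}[shift={(18,0)}]
  \frameleg{0,0}{-1,0}\frameleg{6,0}{6,-1}
  \frameleg{6,6}{7,6}\frameleg{0,6}{0,7}
  \framegrid{6}{1}
\end{scope}
\node at (2,-2) {$H_1^2$};
\node at (10.5,-2) {$H_2^2$};
\node at (21,-2) {$H_3^2$};
\end{tikzpicture}
\caption{The frames of the three obstructions for $k=2$. Each obstruction consists of the black vertices, two of them being adjacent when they have a common white neighbor.}
\label{fig:frames}
\end{figure}

In this paper, we prove Theorem~\ref{thm:main} directly from the definition of a Helly graph. The proof in \cite{DG} first compares hyperbolicity with the thinness of intervals, by a case analysis of median vertices and median triangles. It then builds the obstructions layer by layer in three separate lemmas, each resting on the previous one. Our proof has one construction, which uses the Helly property in a single step and has no cases (Lemma~\ref{lem:embed}). All questions of parity are left to the end, where they amount to looking at the colors of four corners of a grid. The thinness theorem of \cite{DG} is not needed and becomes a corollary.

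The ideas behind Lemma~\ref{lem:embed} are classical. The injective hull of a four-point metric space is a rectangle with a segment attached to each corner (Dress \cite{Dress}; see also \cite[Section~3]{Haettel}). Extending a nonexpansive map one point at a time goes back to Aronszajn and Panitchpakdi \cite{AP}. The hull of a subspace embeds isometrically into any injective space containing that subspace (Isbell \cite{Isbell}; for the integer-valued version see \cite{CCGHO,JMP,Pesch}). Lemma~\ref{lem:embed} is an explicit four-vertex instance of these facts, and we prove it in full without using them. Passing from a bipartite graph to one of its color classes is also a known source of Helly graphs; see, e.g., \cite{Ducoffe}. Our contribution is to draw the four-point hull at double scale, as a bipartite graph, and to observe that the obstructions can then be read off from it.

Among related results, Chalopin et al.~\cite{CCGHO} showed that a Helly graph has bounded hyperbolicity exactly when its isometric square grids have bounded size; their argument uses the theory of weakly modular graphs and does not give the exact value. Dragan, Ducoffe and Guarnera \cite{DDG} used the obstructions to bound the hyperbolicity of an $n$-vertex Helly graph by $\sqrt n+1$ and to compute all its eccentricities. For general graphs, $\frac12$-hyperbolicity was characterized by Bandelt and Chepoi \cite{BC} and, through graph powers, by Coudert and Ducoffe \cite{CD}.

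\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and connected, and $d_G$ (or $d$) is the shortest-path distance in $G$. A subgraph $H$ of $G$ is {\em isometric} if $d_H$ agrees with $d_G$ on the vertices of $H$. The {\em disk} $D(v,r)$, for an integer $r\ge0$, is the set of vertices at distance at most $r$ from $v$. Disks $D(u,r)$ and $D(v,s)$ meet exactly when $d(u,v)\le r+s$. A graph is {\em Helly} if each family of pairwise intersecting disks has a common vertex.

Four vertices $a_1,a_2,a_3,a_4$ give three distance sums
$$d(a_1,a_2)+d(a_3,a_4),\qquad d(a_2,a_3)+d(a_4,a_1),\qquad d(a_1,a_3)+d(a_2,a_4).$$
We write $2hb(a_1,a_2,a_3,a_4)$ for the largest sum minus the second largest; this is an integer. The {\em hyperbolicity} $hb(G)$ is the maximum of $hb(a_1,a_2,a_3,a_4)$ over all quadruples of vertices.

Let $p,q\ge1$ and $r_1,r_2,r_3,r_4\ge0$ be integers. Take the rectilinear grid on $\{0,\dots,p\}\times\{0,\dots,q\}$, in which the distance is $|u-u'|+|v-v'|$. Its {\em corners} are
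$$c_1=(0,0),\quad c_2=(p,0),\quad c_3=(p,q),\quad c_4=(0,q).$$
Attach to each $c_i$ a new path of length $r_i$, called a {\em leg}, and let $e_i$ be its free {\em end} (so $e_i=c_i$ if $r_i=0$). Indices are taken modulo 4. The resulting graph $F$ is bipartite, and
\begin{equation}\label{eq:ends}
\begin{aligned}
d_F(e_1,e_2)&=r_1+p+r_2, &\qquad d_F(e_2,e_3)&=r_2+q+r_3,\\
d_F(e_3,e_4)&=r_3+p+r_4, & d_F(e_4,e_1)&=r_4+q+r_1,\\
d_F(e_1,e_3)&=r_1+p+q+r_3, & d_F(e_2,e_4)&=r_2+p+q+r_4.
\end{aligned}
\end{equation}
We call $F$ a {\em $p\times q$ frame} if its four ends lie in the same color class. This class is then called {\em black} and the other one {\em white}. Thus the leg at a white corner has odd length.

The {\em halved frame} $F^\bullet$ is the graph on the black vertices in which two vertices are adjacent when they are at distance 2 in $F$. Colors alternate along every path of $F$, so
$$d_{F^\bullet}(x,y)=\tfrac12 d_F(x,y).$$
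In particular, if a frame $F_0$ is an isometric subgraph of $F$ with the same coloring, then $F_0^\bullet$ is an isometric subgraph of $F^\bullet$.

The obstructions are the halved square frames whose legs have length at most one. They are defined by the first three columns of the table below (with $k\ge1$ for $H_1^k$). The other columns, computed from (\ref{eq:ends}), give the distances between the ends in the halved frame and their hyperbolicity.
\begin{center}
\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{6pt}
\begin{tabular}{c|cc|cccc}
 & $p=q$ & $(r_1,r_2,r_3,r_4)$ & $d(e_i,e_{i+1})$ & $d(e_1,e_3)$ & $d(e_2,e_4)$ & $hb(e_1,e_2,e_3,e_4)$\\ \hline
$H_1^k$ & $2k$   & $(0,0,0,0)$ & $k$   & $2k$   & $2k$   & $k$\\
$H_2^k$ & $2k+1$ & $(1,0,1,0)$ & $k+1$ & $2k+2$ & $2k+1$ & $k+\frac12$\\
$H_3^k$ & $2k+2$ & $(1,1,1,1)$ & $k+2$ & $2k+3$ & $2k+3$ & $k+1$
\end{tabular}
\end{center}

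These are the graphs of \cite{DG}, turned by $45^\circ$. Indeed, Fig.~\ref{fig:frames} places each frame isometrically in $\mathbb Z^2$, and one color class of $\mathbb Z^2$, with adjacency at distance 2, is the infinite King-grid. The ends are the four extreme vertices of \cite{DG}. For example, $H_2^0$ is the {\em diamond} ($K_4$ minus an edge), $H_1^1$ is the 4-wheel, and $H_3^0$ is the 4-sun.

We need one elementary property of frames.

\begin{lemma}\label{lem:geodesic}
Any two vertices of a frame lie on a common shortest path between two ends.
\end{lemma}
\begin{proof}
A grid path from $c_1$ to $c_3$ going right and up, or from $c_2$ to $c_4$ going left and up, extends along two legs to a shortest path between opposite ends. Any two grid vertices lie on a path of one of these two kinds. Every single grid vertex lies on a path of each kind, so a vertex of the $i$-th leg and a vertex of the grid or of the same leg lie on a shortest $(e_i,e_{i+2})$-path. Finally, vertices of the $i$-th and $j$-th legs, $i\ne j$, lie on every shortest $(e_i,e_j)$-path. \qed
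\end{proof}

\section{A halved frame realizes the hyperbolicity of a Helly graph}\label{sec:embed}

We build a frame whose ends are twice as far apart as four given vertices of $G$, and then map its black vertices into $G$.

\begin{lemma}\label{lem:embed}
Every Helly graph $G$ with $hb(G)>0$ has an isometric subgraph isomorphic to $F^\bullet$, for some $p\times q$ frame $F$ with $\min\{p,q\}=2hb(G)$.
\end{lemma}
\begin{proof}
Choose $a_1,a_2,a_3,a_4$ with $hb(a_1,a_2,a_3,a_4)=hb(G)$ and put $d_{ij}=d_G(a_i,a_j)$. Number the vertices so that $d_{13}+d_{24}$ is the largest distance sum, and set
\begin{align*}
p&=d_{13}+d_{24}-d_{23}-d_{41},\\
q&=d_{13}+d_{24}-d_{12}-d_{34},\\
r_i&=d_{i-1,i}+d_{i,i+1}-d_{i-1,i+1}.
\end{align*}
Then $\min\{p,q\}=2hb(G)\ge1$, and $r_i\ge0$ by the triangle inequality. Let $F$ be the grid with legs given by these numbers. Substitution yields
$$r_1+p+r_2=2d_{12}\qquad\mbox{and}\qquad r_1+p+q+r_3=2d_{13}.$$
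Shifting all indices by one interchanges $p$ and $q$, so (\ref{eq:ends}) gives $d_F(e_i,e_j)=2d_{ij}$ for all $i,j$. These distances are even, and hence $F$ is a frame. Writing $\rho$ for the distance in $F^\bullet$, we have $\rho(e_i,e_j)=d_{ij}$.

Put $f(e_i)=a_i$. We extend $f$ to the other black vertices one at a time, maintaining
\begin{equation}\label{eq:lip}
d_G(f(x),f(y))\le\rho(x,y).
\end{equation}
Let $z$ be the next vertex, and consider the disks $D(f(x),\rho(x,z))$ for all $x$ already mapped. They pairwise intersect, since $d_G(f(x),f(y))\le\rho(x,y)\le\rho(x,z)+\rho(y,z)$. By the Helly property they have a common vertex, which we take as $f(z)$. This preserves (\ref{eq:lip}).

Now let $x,y$ be any black vertices. By Lemma~\ref{lem:geodesic}, some shortest path of $F$ between two ends visits $e_i,x,y,e_j$ in this order. Therefore
\begin{align*}
d_{ij}&\le d_G(a_i,f(x))+d_G(f(x),f(y))+d_G(f(y),a_j)\\
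&\le\rho(e_i,x)+\rho(x,y)+\rho(y,e_j)=\rho(e_i,e_j)=d_{ij}.
\end{align*}
Equality must hold in (\ref{eq:lip}). So $f$ preserves all distances, and its image induces an isometric copy of $F^\bullet$ in $G$. \qed
\end{proof}

\section{The colors of four corners decide which obstruction occurs}\label{sec:obstructions}

It remains to cut a square frame out of a rectangular one.

\begin{lemma}\label{lem:cut}
Let $F$ be a $p\times q$ frame and $k\ge0$ an integer.
\begin{itemize}
\item[(i)] If $p,q\ge2k+1$, then $H_2^k$ is an isometric subgraph of $F^\bullet$.
\item[(ii)] If $p,q\ge2k+2$, then $H_1^{k+1}$ or $H_3^k$ is an isometric subgraph of $F^\bullet$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m=2k+1$ in (i) and $m=2k+2$ in (ii). The subgrid $Q$ on $\{0,\dots,m\}^2$ is isometric in $F$.

(i) As $m$ is odd, $Q$ has exactly two white corners, and they are opposite. Each such corner $w$ has a neighbor $w'$ outside $Q$. Indeed, either $w$ is not a corner of the whole grid and so has a third grid neighbor, or it is one and carries a leg of odd length. The step from $w$ to $w'$ enters a leg or moves a coordinate out of $[0,m]$. It therefore increases by one the distance to every vertex of $Q$, and also to the neighbor chosen at the opposite corner. Hence $Q$ with the two edges $ww'$ is an isometric copy of the frame of $H_2^k$.

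(ii) As $m$ is even, the four corners of $Q$ have the same color. If they are black, $Q$ is the frame of $H_1^{k+1}$. If they are white and $p>m$ or $q>m$, shifting $Q$ by one step makes them black. Otherwise $Q$ is the whole grid and all four legs have odd length. Keeping only the first edge of each leg gives an isometric copy of the frame of $H_3^k$. \qed
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:main}.}
By the last column of the table, an isometric $H_2^k$ forces $hb(G)>k$, and an isometric $H_1^{k+1}$ or $H_3^k$ forces $hb(G)>k+\frac12$. Conversely, $hb(G)>k$ means $2hb(G)\ge2k+1$, and $hb(G)>k+\frac12$ means $2hb(G)\ge2k+2$. In either case, apply Lemma~\ref{lem:embed} and then the corresponding part of Lemma~\ref{lem:cut}. \qed

\medskip
The other theorems of \cite{DG} are now quick consequences. The first concerns arbitrary graphs and is the only place where we use an outside result: the injective hull ${\cal H}(G)$, that is, the smallest Helly graph containing $G$ isometrically, satisfies $hb({\cal H}(G))=hb(G)$ (\cite{Lang}; see \cite[Section~4]{GDL} for graphs). Applying Theorem~\ref{thm:main} to ${\cal H}(G)$ gives the following.

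\begin{corollary}
Let $G$ be any graph and $k\ge0$ an integer. Then $hb(G)\le k$ if and only if ${\cal H}(G)$ has no isometric $H_2^k$, and $hb(G)\le k+\frac12$ if and only if ${\cal H}(G)$ has no isometric $H_1^{k+1}$ and no isometric $H_3^k$.
\end{corollary}

The {\em interval thinness} $\tau(G)$ is the largest distance $d(u,v)$ such that, for some vertices $x,y$, both $u$ and $v$ lie on shortest $(x,y)$-paths and $d(x,u)=d(x,v)$.

\begin{corollary}
A Helly graph $G$ satisfies $\tau(G)\le2hb(G)\le\tau(G)+1$. The upper bound is attained if and only if, for some integer $k\ge 0$, $\tau(G)=2k+1$ and $G$ has an isometric $H_3^k$.
\end{corollary}
\begin{proof}
For $x,y,u,v$ as above, the three distance sums are $d(x,y)+d(u,v)$, $d(x,y)$ and $d(x,y)$. This gives the lower bound and settles the case $hb(G)=0$. Taking $(x,y,u,v)=(e_1,e_3,e_2,e_4)$ in the table shows that an isometric $H_2^k$ forces $\tau(G)\ge2k+1$, and an isometric $H_1^{k+1}$ forces $\tau(G)\ge2k+2$.

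Let $2hb(G)\in\{2k+1,2k+2\}$. By Theorem~\ref{thm:main}(i), $G$ has an isometric $H_2^k$, so $\tau(G)\ge2k+1$ and the upper bound follows. If it is attained, then $\tau(G)=2k+1$ and $2hb(G)=2k+2$. This excludes $H_1^{k+1}$, so Theorem~\ref{thm:main}(ii) provides $H_3^k$. Conversely, an isometric $H_3^k$ gives $2hb(G)\ge2k+2$, so the bound is attained when $\tau(G)=2k+1$. \qed
\end{proof}

In the {\em power} $G^\ell$, distinct vertices are adjacent when their distance in $G$ is at most $\ell$.

\begin{corollary}
For every Helly graph $G$ and every integer $k\ge0$:
\begin{itemize}
\item[(i)] $hb(G)>k$ if and only if some four vertices induce $C_4$ in each $G^\ell$ with $k+1\le\ell\le2k$ and induce a diamond in $G^{2k+1}$;
\item[(ii)] $hb(G)>k+\frac12$ if and only if some four vertices induce $C_4$ in each $G^\ell$ with $k+1\le\ell\le2k+1$, or in each $G^\ell$ with $k+2\le\ell\le2k+2$.
\end{itemize}
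\end{corollary}
\begin{proof}
By the table, the ends of the obstructions given by Theorem~\ref{thm:main} have the stated properties. Conversely, order four such vertices along their 4-cycle and measure its sides and diagonals in $G$. In (i), the sides are at most $k+1$ and the diagonals sum to at least $4k+3$, so $2hb(G)\ge2k+1$. In (ii), for some $t\in\{0,1\}$, the sides are at most $k+1+t$ and the diagonals are at least $2k+2+t$, so $2hb(G)\ge2k+2$. \qed
\end{proof}

\end{document}
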